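\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nonE}{\operatorname{non}(\mathcal{E})}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\uh}{\mathord{\upharpoonright}}

\begin{document}
\title[Minimal Families]{Nonexistence of Small Minimal Families for Generic Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Igusa proved that any two nonrecursive reals generically compute a common real that is not generically computable. We show that this holds for every countable family of nonrecursive reals, and we determine exactly how large a family must be for it to fail. The least size of a minimal family for generic computability is $\nonE$, the least size of a set of reals that cannot be covered by countably many closed null sets. If the common real is also required to have no partial recursive description whose domain has positive lower density, then the threshold is exactly $\min\{\bb,\nonE\}$.
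\end{abstract}

\section{Introduction}

The recursion theoretic study of generic computability was begun by Jockusch and Schupp \cite{JS}. We recall the definitions that we need. A \emph{real} is a subset of $\N$, identified with its characteristic function.

\begin{defn}
The \emph{lower} and \emph{upper densities} of a real $A$ are the limit inferior and the limit superior of $|A\uh n|/n$. If both equal 1, then $A$ is \emph{density-1}.
\end{defn}

\begin{defn}
A \emph{description} of a real $C$ is a partial function that agrees with $C$ wherever it is defined. A real $A$ \emph{generically computes} $C$ if some description of $C$ with density-1 domain is partial recursive in $A$. If $\emptyset$ does so, then $C$ is \emph{generically computable}. Following \cite{DJS} and \cite{AHJ}, we write $\alpha(C)$ for the supremum of the lower densities of the domains of the partial recursive descriptions of $C$.
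\end{defn}

\begin{defn}
A set $\A$ of nonrecursive reals is a \emph{minimal family} if every real that is generically computed by all members of $\A$ is generically computable.
\end{defn}

Downey, Jockusch, and Schupp \cite{DJS} showed that no two $\Delta^0_2$ reals form a minimal family, and Igusa \cite{I1} showed that no two reals do. Igusa's argument adapts to any finite number of reals, but the functionals that it produces depend on the reals, through indices for those that are $\Delta^0_2$. In the other direction, Astor, Hirschfeldt, and Jockusch \cite{AHJ} showed that only a null set of oracles can generically compute a given real that is not generically computable. Hence every non-null set of nonrecursive reals is a minimal family. We know of no earlier result for the sizes in between, even for countable families.

We prove that the least size of a minimal family is a classical uncountable cardinal (Theorem \ref{main}). So, for instance, there is a single real that is not generically computable, but is generically computed by every nonrecursive hyperarithmetic real. We also determine how far from generically computable the common real can be made (Theorem \ref{strong} and Proposition \ref{upper}).

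Three cardinals will appear. The least size of a subset of $2^\omega$ that is not covered by countably many closed Lebesgue null sets is $\nonE$; see \cite{BS}. The least size of a nonmeager subset of $2^\omega$ is $\nonM$. The least size of a subset of $\N^\N$ that is not eventually dominated by a single function is $\bb$. All three are uncountable, and $\nonE\leq\nonM$ because closed null sets are nowhere dense. We use one substantial fact about them.

\begin{thm}[Bartoszy\'nski \cite{Ba}; see {\cite[Theorem 1.2]{BS}}]\label{bart}
If $\mathcal{G}\subseteq\N^\N$ and $|\mathcal{G}|<\nonM$, then there is a $y\in\N^\N$ such that, for each $G\in\mathcal{G}$, we have $y(n)\neq G(n)$ for almost all $n$.
\end{thm}

Here and below, ``almost all'' means all but finitely many, and $[\sigma]$ is the set of reals extending the string $\sigma$. We will also need two observations. The first is \cite[Lemma 2.2]{I1}, and the second is standard.

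\begin{obs}\label{subset}
A real $A$ generically computes a density-1 real $C$ if and only if $C$ has a density-1 subset that is r.e.\ in $A$.
\end{obs}

\begin{obs}\label{anymeasure}
Let $\mu$ be a nonatomic Borel probability measure on $2^\omega$, and let $Q$ be a closed set with $\mu(Q)=1$. Then $\nonE$ is the least size of a subset of $Q$ that is not covered by countably many closed $\mu$-null sets.
\end{obs}

\begin{proof}
Let $\pi(X)=\mu(\{Y\mid Y\leq_{\rm lex}X\})$. This map is continuous, carries $\mu$ to Lebesgue measure on $[0,1]$, and sends each $[\sigma]$ onto an interval of length $\mu([\sigma])$. So both images and preimages under $\pi$ of closed null sets are closed null sets. Also $\pi(Q)$ is closed and has full measure, so it is $[0,1]$. The least size in question therefore equals the corresponding least size for subsets of $[0,1]$, and does not depend on $\mu$ or $Q$.
\end{proof}

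\section{No Small Minimal Family}

Our main result is the following.

\begin{thm}\label{main}
Let $\A$ be a set of fewer than $\nonE$ nonrecursive reals, for example a countable set. Then there is a density-1 real $C$ that is generically computed by every member of $\A$, but is not generically computable.

The bound is optimal: there is a minimal family of size $\nonE$.
\end{thm}

Under a slightly stronger bound, which still allows every countable family, much more can be asked of $C$.

\begin{thm}\label{strong}
Let $h:\N\to\N$ be recursive, nondecreasing, and unbounded, and let $\A$ be a set of fewer than $\min\{\bb,\nonE\}$ nonrecursive reals. Then there is a density-1 real $C$, generically computed by every member of $\A$, such that every partial recursive description $\theta$ of $C$ satisfies
\[|\dom(\theta)\uh n|<h(n)\quad\text{for infinitely many }n.\]
In particular, taking $h(n)=\lfloor\sqrt n\rfloor$, we may arrange that $\alpha(C)=0$.

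The bound is optimal: there is a set of $\min\{\bb,\nonE\}$ nonrecursive reals such that every $C$ generically computed by all of them has $\alpha(C)=1$.
\end{thm}

In this section we construct the reals $C$. Optimality is proved in Section 3.

The argument has three parts. First, we build one r.e.\ operator $\Gamma$, independent of $\A$, such that $\Gamma^X$ is density-1 for every nonrecursive $X$. Second, we show that a large r.e.\ set $W$ contains numbers that are simultaneously missing from $\Gamma^X$ for all $X$ in any sufficiently small set of oracles (Proposition \ref{measure}). Third, we remove such numbers from $\N$ to obtain $C$. This last step is done by Proposition \ref{below} when $|\A|<\bb$, and by Proposition \ref{above} when $|\A|\geq\bb$.

From \cite{I1} we borrow the idea of a trap: some numbers are kept out of $\Gamma^X$ for some oracles $X$, so that $W$ must either avoid those numbers or fail to be contained in those sets $\Gamma^X$. Our traps differ in two ways. They are temporary, since all but one of the numbers are released as soon as $W$ responds. They are also spread thinly over the oracles, so that a trap to which $W$ never responds costs each oracle very little. The set $W$ can then choose which oracles to protect, but the minimax theorem shows that its choices are governed by a measure.

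\medskip

We begin with the notation for the construction. Fix $h$ as in Theorem \ref{strong}. Choose a recursive sequence with
\[a_0=1,\qquad a_{s+1}\geq2a_s,\qquad h(a_{s+1})\geq a_s+2,\]
and call $I_s=[a_s,a_{s+1})$ the $s$th \emph{block}. Let $\Theta_0,\Theta_1,\ldots$ be an effective list of all finite tuples of partial recursive $\{0,1\}$-valued functions, with $\Theta_0$ empty.

There is a strategy for each $g\in\N$. We recursively assign to it a pair $(e_g,j_g)$, so that each pair is assigned to infinitely many $g$. We also recursively assign each stage to one strategy, so that each strategy owns infinitely many stages. Strategy $g$ is \emph{ready} at stage $s$ if $s\geq g$ and every function in $\Theta_{j_g}$ converges on all arguments less than $g$ within $s$ steps. If $g$ is ever ready, let
\[N_g=\bigcup_{\varphi\in\Theta_{j_g}}[\varphi\uh g].\]
The sets $N_g$ matter only for Proposition \ref{above}. On a first reading one may take $j_g=0$, so that $N_g=\emptyset$.

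A \emph{packing} for $g$ is a nonempty finite sequence $\langle V_0,\ldots,V_{d-1}\rangle$ of clopen subsets of $2^\omega$, with repetitions allowed, such that each $X\notin N_g$ belongs to $V_i$ for at most $2^{-g}d$ many indices $i$. Once $g$ is ready, this property is decidable. We code sequences so that a sequence of length $d$ has code at least $d$.

\medskip

The construction of $\Gamma$ is as follows. Put $0$ into every $\Gamma^X$. Stage $s$ has two steps.

\emph{Step 1.} Let $g$ own stage $s$. Suppose that $g$ is ready, that $g$ has no open trap, and that there is a packing for $g$ with code at most $s$ none of whose members has yet been covered by $g$ (in the sense of Step 2). Take the least such packing $\langle V_0,\ldots,V_{d-1}\rangle$. Then $g$ \emph{opens a trap} on $I_s$, by setting
\[U_x=V_{y\bmod d}\quad\text{for each }x\in I_s\text{ of the form }x=2^{j_g}y.\]
Let $U_x=\emptyset$ for the other $x\in I_s$, and for all $x\in I_s$ if no trap is opened. For each $x\in I_s$, enumerate $x$ into $\Gamma^X$ for all $X\notin U_x$.

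\emph{Step 2.} Consider each strategy $g$ that has an open trap, say on $I_r$. If $W_{e_g,s}$ contains a multiple of $2^{j_g}$ in $I_r$, let $x$ be the least one. Declare that $g$ \emph{covers} $U_x$ with \emph{witness} $x$. Enumerate every other element of $I_r$ into every $\Gamma^X$, and close the trap.

\medskip

This completes the construction. Each $\Gamma^X$ is r.e.\ in $X$, and each block contains at most one witness. The point of covering is that
\begin{equation}\label{witness}
\text{if $g$ covers $V$ with witness $x$, then $x\in W_{e_g}$, and $x\notin\Gamma^X$ for all $X\in V$.}
\end{equation}

\begin{lem}\label{dense}
If $X$ is nonrecursive, then $\Gamma^X$ is density-1.
\end{lem}

\begin{proof}
Since $a_s\geq2^s$, the witnesses form a set of density 0. Every other number missing from $\Gamma^X$ lies in a trap that is never closed. Each strategy $g$ has at most one such trap. If it has one, on $I_s$ say, let $S_g$ be the finite set $\{x\in I_s\mid X\in U_x\}$. Otherwise let $S_g=\emptyset$. We must show that $\bigcup_gS_g$ has density 0.

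Suppose that $S_g\neq\emptyset$ and $X\notin N_g$. We claim that $|S_g\uh n|\leq2^{1-g}n$ for every $n$. This is trivial for $n\leq a_s$. For $n>a_s$, the length $d$ of the packing satisfies $d\leq s<n$. Each element of $S_g\uh n$ has the form $2^{j_g}y$, where $y<n$ lies in one of at most $2^{-g}d$ residue classes modulo $d$. Thus $|S_g\uh n|\leq2^{-g}(n+d)\leq2^{1-g}n$.

Next, for each $j$, there are only finitely many $g$ with $j_g=j$ that become ready and have $X\in N_g$. (If some function in $\Theta_j$ is not total, then only finitely many such $g$ become ready. Otherwise $X$ differs from each function in $\Theta_j$, so $X\notin N_g$ once $g$ is large.)

Now fix $k$. Apart from finitely many, each nonempty $S_g$ either has $g\geq k$ and $X\notin N_g$, or has $j_g\geq k$ and so consists of multiples of $2^k$. Hence $\bigcup_gS_g$ has upper density at most $\sum_{g\geq k}2^{1-g}+2^{-k}=5\cdot2^{-k}$. As $k$ was arbitrary, the lemma follows.
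\end{proof}

By Observation \ref{subset}, this gives our method for building $C$.

\begin{obs}\label{method}
Let $C$ be obtained from $\N$ by removing a set of witnesses. Then $C$ is density-1. If $A$ is nonrecursive and only finitely many of the removed numbers are in $\Gamma^A$, then $A$ generically computes $C$.
\end{obs}

Call a strategy $g$ \emph{good} if it becomes ready, $N_g\neq2^\omega$, and every trap that it opens is eventually closed.

\begin{lem}\label{good}
Suppose either that $j=0$ and $W_e$ meets almost all blocks, or that every function in $\Theta_j$ is total and $W_e$ is density-1. Then there is a good $g$ with $(e_g,j_g)=(e,j)$.
\end{lem}

\begin{proof}
In both cases, $W_e$ contains a multiple of $2^j$ in almost every block. In the second case this is because $I_s$ contains at least $2^{-j-1}a_{s+1}-1$ such multiples, while $W_e$ omits only $o(a_{s+1})$ numbers below $a_{s+1}$. Strategy $g$ opens traps only on blocks $I_s$ with $s\geq g$, and $N_g$ is a union of $|\Theta_j|$ cylinders of length $g$. So every sufficiently large $g$ with $(e_g,j_g)=(e,j)$ is good.
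\end{proof}

We now ask which sets a good strategy covers. The next lemma uses the duality behind Kelley's theorem on intersection numbers \cite{K}. Call a union of cylinders of length $l$ an \emph{$l$-set}.

\begin{lem}\label{minimax}
Let $g$ be good. There is a recursive sequence $\langle\nu_l\mid l\geq g\rangle$, where $\nu_l$ is a rational-valued probability measure on the $l$-sets, such that $\nu_l(N_g)=0$ and $g$ covers every $l$-set $V$ with $\nu_l(V)\leq2^{-g}$.
\end{lem}

\begin{proof}
First, every packing for $g$ has a member that $g$ eventually covers. Suppose that the packing with code $p$ is a counterexample. Since all of its traps are closed, $g$ has no open trap at the start of infinitely many of its own stages. At almost all of these stages it opens a trap, using a packing with code at most $p$. But closing a trap covers a member of its packing, so no packing is used twice. This is a contradiction.

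Fix $l\geq g$. Let $\Omega$ be the nonempty set of cylinders of length $l$ that are disjoint from $N_g$, and let $\mathcal{V}$ be the set of $l$-sets that $g$ never covers. We claim that some rational probability measure $\nu$ on $\Omega$ has $\nu(V)>2^{-g}$ for all $V\in\mathcal{V}$. We may assume that $\mathcal{V}\neq\emptyset$. By the minimax theorem for finite games,
\[\max_\nu\ \min_{V\in\mathcal{V}}\ \nu(V)\ =\ \min_p\ \max_{[\sigma]\in\Omega}\ p(\{V\in\mathcal{V}\mid[\sigma]\subseteq V\}),\]
where $\nu$ and $p$ range over the probability measures on $\Omega$ and on $\mathcal{V}$. The payoffs are rational, so both optima are attained at rational measures. If the common value were at most $2^{-g}$, then clearing denominators in an optimal $p$ would give a packing for $g$ made of members of $\mathcal{V}$. There is no such packing, and the claim follows.

So a measure $\nu_l$ as in the statement exists. The required property of $\nu_l$ is $\Sigma^0_1$, since it says that finitely many given sets are eventually covered. We can therefore find one by searching.
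\end{proof}

The next lemma is where we use that the oracles are nonrecursive. Its proof uses a simple case of the cone avoidance argument of Jockusch and Soare \cite{JSo}.

\begin{lem}\label{lists}
Let $J$ be an infinite recursive set and let $c\in\N$. For $l\in J$, let $H_l$ be a set of at most $c$ strings of length $l$, whose canonical index is computable from $l$. If $A_1,\ldots,A_n$ are nonrecursive, then there is an $l\in J$ such that $A_i\uh l\notin H_l$ for every $i$.
\end{lem}

\begin{proof}
Suppose not. Then $(A_1,\ldots,A_n)$ belongs to the $\Pi^0_1$ class
\[P=\{(X_1,\ldots,X_n)\mid\forall l\in J\ \exists i\ \ X_i\uh l\in H_l\}.\]
The members of a nonempty $\Pi^0_1$ class of tuples cannot all have $i$th coordinate $A_i$, since $A_i$ would then be recursive by compactness. So any such class has a nonempty relatively clopen subclass on which $X_i\neq A_i$. Applying this for each $i$ in turn, we see that for every $m$ there is a tuple in $P$ with $X_i\uh m=A_i\uh m$ and $X_i\neq A_i$ for all $i$.

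By taking larger and larger $m$, we obtain $nc+1$ tuples in $P$, any two of which differ in every coordinate. Choose $l\in J$ so large that all of these differences occur below $l$. Each tuple has a coordinate whose initial segment is in $H_l$, and for $c+1$ of the tuples this coordinate has the same index. So $|H_l|>c$, a contradiction.
\end{proof}

\begin{prop}\label{measure}
For each good $g$ there is a Borel probability measure $\mu_g$ on $2^\omega$, with $\mu_g(N_g)=0$, that has the following property. If $U$ is clopen, $\mu_g(U)<2^{-g}$, and $A_1,\ldots,A_n$ are nonrecursive, then $g$ covers a set containing $U\cup\{A_1,\ldots,A_n\}$.
\end{prop}

\begin{proof}
Take the $\nu_l$ from Lemma \ref{minimax}, and choose a subsequence along which $\nu_l(U)$ converges for every clopen $U$. The limit extends to a Borel probability measure $\mu_g$, and $\mu_g(N_g)=0$.

Given $U$ and the $A_i$, choose a rational $q$ with $\mu_g(U)<q<2^{-g}$, and let $\eta=(2^{-g}-q)/(n+1)$. Let $J$ be the set of all $l\geq g$ such that $U$ is an $l$-set and $\nu_l(U)<q$. This set is recursive, and it is infinite because it contains a tail of the subsequence. For $l\in J$, let $H_l$ consist of the strings $\sigma$ of length $l$ with $\nu_l([\sigma])>\eta$. Then $|H_l|\leq1/\eta$. By Lemma \ref{lists}, there is an $l\in J$ with $\nu_l([A_i\uh l])\leq\eta$ for every $i$. The $l$-set $U\cup\bigcup_i[A_i\uh l]$ has $\nu_l$-measure at most $q+n\eta<2^{-g}$, so $g$ covers it.
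\end{proof}

The case $U=\emptyset$ already gives a uniform version of Igusa's theorem. By \eqref{witness} and Lemma \ref{good}, whenever $A_1,\ldots,A_n$ are nonrecursive, the union of the density-1 sets $\Gamma^{A_i}$ contains no r.e.\ set that meets almost all blocks.

For infinite families, we treat the atoms of the $\mu_g$ separately. For each good $g$, let $\mu_g'$ be the nonatomic part of $\mu_g$, and choose a finite set $F_g$ of atoms of $\mu_g$ such that the remaining atoms have total mass less than $2^{-g}$. Let $\lambda$ be Lebesgue measure, and let $\mu$ be the normalization of
\[\lambda+\sum_{g\text{ good}}2^{-g}\mu_g'.\]
Then $\mu$ is a nonatomic Borel probability measure.

\begin{lem}\label{cover}
Let $g$ be good, let $K$ be a closed $\mu$-null set, and let $m\in\N$. Then $g$ covers a set that contains $K\setminus\bigcup_{Y\in F_g}[Y\uh m]$ and contains every nonrecursive member of $F_g$.
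\end{lem}

\begin{proof}
The set $K\setminus\bigcup_{Y\in F_g}[Y\uh m]$ is compact, $\mu_g'$-null, and disjoint from $F_g$. So its $\mu_g$-measure is less than $2^{-g}$, and it lies in a clopen set of $\mu_g$-measure less than $2^{-g}$. Apply Proposition \ref{measure}.
\end{proof}

For the rest of this section, let $\A$ be a set of fewer than $\nonE$ nonrecursive reals. By Observation \ref{anymeasure}, fix closed $\mu$-null sets $K_0\subseteq K_1\subseteq\cdots$ whose union contains $\A$.

\begin{prop}\label{below}
If $|\A|<\bb$, then there is a real $C$ as in Theorem \ref{strong}.
\end{prop}

\begin{proof}
Let $E$ be the set of $e$ such that $W_e$ meets almost all blocks. For $e\in E$, use Lemma \ref{good} to choose a good strategy $g(e)$ whose pair is $(e,0)$. For $A\in\A$, let $m_A(e)$ be the least $m$ such that $A\uh m\neq Y\uh m$ for all $Y\in F_{g(e)}\setminus\{A\}$. Since $|\A|<\bb$, there is a function $m$ on $E$ that eventually dominates every $m_A$.

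Apply Lemma \ref{cover} to $g(e)$, $K_e$, and $m(e)$, to obtain a set $V_e$ that $g(e)$ covers, with a witness $x_e\in W_e$. Let $C=\N\setminus\{x_e\mid e\in E\}$.

Fix $A\in\A$. For almost all $e\in E$, we have $A\in K_e$ and $m(e)\geq m_A(e)$. For such $e$, either $A$ is a nonrecursive member of $F_{g(e)}$, or $A\notin\bigcup_{Y\in F_{g(e)}}[Y\uh m(e)]$. In both cases $A\in V_e$, so $x_e\notin\Gamma^A$. By Observation \ref{method}, $C$ is density-1 and $A$ generically computes $C$.

Finally, suppose that $\theta$ is a partial recursive description of $C$ with $|\dom(\theta)\uh n|\geq h(n)$ for almost all $n$. Since $h(a_{s+1})\geq a_s+2$, the domain of $\theta$ has at least two elements in almost every block. But $C$ omits at most one element of each block. So $\theta^{-1}(1)=W_e$ for some $e\in E$, and $\theta(x_e)=1$, although $x_e\notin C$. This is a contradiction.
\end{proof}

When $|\A|\geq\bb$, we may be unable to keep the family away from the atoms by choosing small neighborhoods of them. We will instead produce many witnesses, of which each oracle can spoil only one. This is the purpose of the sets $N_g$.

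\begin{lem}\label{many}
Let $W$ be a density-1 r.e.\ set, let $K$ be a closed $\mu$-null set, and let $M\geq1$. There are witnesses $x_0,\ldots,x_{M-1}\in W$ such that, for each $X\in K$, there is at most one $i<M$ with $x_i\in\Gamma^X$.
\end{lem}

\begin{proof}
Using Lemma \ref{good}, successively choose good strategies $g_0,\ldots,g_{M-1}$, each with $W_{e_{g_i}}=W$, such that $\Theta_{j_{g_i}}$ lists the recursive members of $F_{g_0}\cup\cdots\cup F_{g_{i-1}}$. Those reals lie in $N_{g_i}$, so they are not atoms of $\mu_{g_i}$. Thus no recursive real belongs to two of the sets $F_{g_i}$.

Choose $m_0$ so that distinct members of $\bigcup_{i<M}F_{g_i}$ differ below $m_0$. Given $m_i$, apply Lemma \ref{cover} to $g_i$, $K$, and $m_i$, to obtain a set $V_i$ that $g_i$ covers, with a witness $x_i$. Since $V_i$ is open, we may choose $m_{i+1}\geq m_i$ such that $[Y\uh m_{i+1}]\subseteq V_i$ for every nonrecursive $Y\in F_{g_i}$.

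By \eqref{witness}, it suffices to show that no $X\in K$ lies outside both $V_i$ and $V_k$, where $i<k<M$. Such an $X$ would lie in $[Y\uh m_i]$ for some $Y\in F_{g_i}$, and in $[Z\uh m_k]$ for some $Z\in F_{g_k}$. By the choice of $m_0$, we have $Y=Z$, so $Y$ is nonrecursive. But then $X\in[Y\uh m_k]\subseteq[Y\uh m_{i+1}]\subseteq V_i$, a contradiction.
\end{proof}

To choose among these witnesses, we combine an unbounded family with an eventually different function. A similar combination is used by Hru\v{s}\'ak, Meza-Alc\'antara, and Minami \cite{HMM} to characterize $\nonM$.

\begin{prop}\label{above}
If $|\A|\geq\bb$, then there is a real $C$ as in Theorem \ref{main}.
\end{prop}

\begin{proof}
List the density-1 r.e.\ sets in any order, and let $R_n$ be the intersection of the first $n+1$ of them. Then $R_n$ is r.e.\ and density-1. For each $n$ and each $M\geq1$, apply Lemma \ref{many} to $R_n$, $K_n$, and $M$, and call the resulting witnesses $x(n,M,i)$, for $i<M$.

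Let $\mathcal{B}$ be an unbounded family of $\bb$ positive functions. For $A\in\A$ and $f\in\mathcal{B}$, let $G_{A,f}(n)$ be the least $i<f(n)$ with $x(n,f(n),i)\in\Gamma^A$, or $0$ if there is no such $i$. The number of functions $G_{A,f}$ is at most $|\A|\cdot\bb=|\A|<\nonE\leq\nonM$. By Theorem \ref{bart}, some $y$ is eventually different from all of them. Since $\mathcal{B}$ is unbounded, we may fix $f\in\mathcal{B}$ such that $J=\{n\mid y(n)<f(n)\}$ is infinite. For $n\in J$, let $x_n=x(n,f(n),y(n))$, and let $C=\N\setminus\{x_n\mid n\in J\}$.

Fix $A\in\A$. If $n\in J$, $A\in K_n$, and $x_n\in\Gamma^A$, then $y(n)$ is the only $i<f(n)$ with $x(n,f(n),i)\in\Gamma^A$, so $y(n)=G_{A,f}(n)$. Hence $x_n\in\Gamma^A$ for only finitely many $n$. By Observation \ref{method}, $C$ is density-1 and $A$ generically computes $C$.

Every density-1 r.e.\ set contains $R_n$ for all large $n$, and so contains some $x_n$. By Observation \ref{subset}, $C$ is not generically computable.
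\end{proof}

Propositions \ref{below} and \ref{above} together prove the first halves of Theorems \ref{main} and \ref{strong}.

\section{Optimality}

We now build the families that complete the proofs of the two theorems. Write $\Phi_e$ for the $e$th Turing functional. For a string $\rho$, computations of $\Phi_e^\rho$ are limited to $|\rho|$ steps.

We will use the measure theorem mentioned in the introduction. Its short proof is included for the reader's convenience.

\begin{lem}[Astor, Hirschfeldt, and Jockusch \cite{AHJ}]\label{null}
If $C$ is not generically computable, then the set of reals that generically compute $C$ is Lebesgue null.
\end{lem}

\begin{proof}
Suppose not. Then for some $e$, the set $S$ of $X$ such that $\Phi_e^X$ is a description of $C$ with density-1 domain has positive measure. By the Lebesgue density theorem, there is a cylinder such that $\lambda'(S)>2/3$, where $\lambda'$ is Lebesgue measure conditioned on that cylinder. Let $\theta(x)=i$ once we see that $\lambda'(\{X\mid\Phi_e^X(x)=i\})>1/3$. Then $\theta$ is a partial recursive description of $C$. If $\theta(x)$ diverges, then $\Phi_e^X(x)$ diverges for a set of $X\in S$ of $\lambda'$-measure greater than $1/3$. Thus
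\[\frac{n-|\dom(\theta)\uh n|}{n}\leq3\int_S\frac{n-|\dom(\Phi_e^X)\uh n|}{n}\,d\lambda'(X).\]
The right side tends to 0 by dominated convergence, so $C$ is generically computable.
\end{proof}

\begin{prop}\label{exists}
There is a minimal family of size $\nonE$.
\end{prop}

\begin{proof}
Let $D_e$ be the Borel set of $X$ such that $\dom(\Phi_e^X)$ is density-1. Choose closed sets $P_e\subseteq D_e$ and $P'_e\subseteq2^\omega\setminus D_e$ with $\lambda(P_e\cup P'_e)>1-2^{-e-3}$. Choose also a closed set $P$ of nonrecursive reals with $\lambda(P)>1/2$. Then $Q=P\cap\bigcap_e(P_e\cup P'_e)$ is closed and has positive measure, and each $Q\cap D_e=Q\cap P_e$ is closed.

Suppose that $C$ is not generically computable. For each $e$, the set of $X$ such that $\Phi_e^X$ is a description of $C$ is closed. Its intersection with $Q\cap D_e$ is closed, and is null by Lemma \ref{null}. So the members of $Q$ that generically compute $C$ form a countable union of closed null sets.

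By Observation \ref{anymeasure}, applied to Lebesgue measure conditioned on $Q$, some subset of $Q$ of size $\nonE$ is contained in no such union. This subset is a minimal family.
\end{proof}

This proves Theorem \ref{main}. A generically computable real $C$ has $\alpha(C)=1$, so to finish Theorem \ref{strong} it remains to prove the following.

\begin{prop}\label{bfamily}
There is a set of at most $\bb$ nonrecursive reals such that every $C$ generically computed by all of them has $\alpha(C)=1$.
\end{prop}

The oracles will be built by finite extensions, pausing at each step to follow a recursive real for a long time.

\begin{proof}
Say that a string $\rho$ is \emph{$(e,k)$-large at $n$} if $|\dom(\Phi_e^\rho)\uh n|\geq(1-2^{-k})n$. Say that $\sigma$ is \emph{$(e,k)$-full} if, for almost all $n$, every extension of $\sigma$ has a further extension that is $(e,k)$-large at $n$. Extensions of full strings are full.

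For each $e$, $k$, and $t$, consider the set of strings that either are $(e,k)$-full or, for some $n\geq t$, have no extension that is $(e,k)$-large at $n$. This set is dense. Let $\mathcal{D}_0,\mathcal{D}_1,\ldots$ list these sets, together with, for each recursive real, the dense set of strings that are not initial segments of it. If $A$ has an initial segment in every $\mathcal{D}_m$, then $A$ is nonrecursive. If in addition $\dom(\Phi_e^A)$ is density-1, then for each $k$, all sufficiently long initial segments of $A$ are $(e,k)$-full.

For each $\sigma$ there is a recursive real $Z_\sigma$ extending $\sigma$ with the following property: whenever $e,k\leq|\sigma|$ and $\sigma$ is $(e,k)$-full, the domain of $\Phi_e^{Z_\sigma}$ has lower density at least $1-2^{-k}$. (Go through all sufficiently large $n$ in order. For each $n$ and each of the finitely many relevant pairs $(e,k)$, search for a proper extension of the current string that is $(e,k)$-large at $n$.)

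For $f\in\N^\N$, let $\sigma^f_0$ be empty, and let $\sigma^f_{m+1}$ be the first string in $\mathcal{D}_m$ that properly extends both $\sigma^f_m$ and $Z_{\sigma^f_m}\uh f(m)$. Note that $\sigma^f_m$ depends only on $f\uh m$. Let $A_f=\bigcup_m\sigma^f_m$. Our family is $\{A_f\mid f\in\mathcal{B}\}$, where $\mathcal{B}$ is unbounded and has size $\bb$.

Suppose that $\alpha(C)<1-2^{-k}$. If $e,k\leq|\sigma|$ and $\sigma$ is $(e,k)$-full, then the partial recursive function $\Phi_e^{Z_\sigma}$ is not a description of $C$. So for each $\sigma$ we may choose $u(\sigma)$ such that, for all such $e$, the oracle $Z_\sigma\uh u(\sigma)$ already makes $\Phi_e$ give an incorrect output about $C$.

For fixed $m_0$ and fixed $f\uh m_0$, the functions $f$ with $f(m)\leq u(\sigma^f_m)$ for all $m\geq m_0$ are the paths through a finitely branching tree, and so are bounded by a single function. There are only countably many such trees. Hence some $f\in\mathcal{B}$ has $f(m)>u(\sigma^f_m)$ for infinitely many $m$.

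Suppose that $\dom(\Phi_e^{A_f})$ is density-1. For a large enough such $m$, the string $\sigma=\sigma^f_m$ is $(e,k)$-full and has length at least $\max\{e,k\}$, and $A_f$ extends $Z_\sigma\uh u(\sigma)$. So $\Phi_e^{A_f}$ is not a description of $C$. Therefore $A_f$ does not generically compute $C$.
\end{proof}

One might hope to strengthen ``infinitely many $n$'' in Theorem \ref{strong} to ``almost all $n$.'' For a single oracle, Bienvenu, Day, and H\"olzl \cite{BDH} showed that every nonrecursive real computes a real whose partial recursive descriptions all have domains of density 0. For two oracles, this fails as badly as it can.

\begin{prop}\label{upper}
There are nonrecursive reals $A$ and $B$ such that every $C$ generically computed by both has a partial recursive description whose domain has upper density 1.
\end{prop}

\begin{proof}
We build a decreasing sequence of pairs $(S,T)$ of recursive perfect trees, and take $A$ and $B$ to be paths through all of the trees $S$ and all of the trees $T$, respectively. At even steps we shrink both trees to exclude the next recursive real. At odd steps we treat the next pair $(e,i)$, ensuring the conclusion whenever $\Phi_e^A$ and $\Phi_i^B$ are descriptions of $C$ with density-1 domains.

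If there are $\sigma\in S$ and $\tau\in T$ such that $\Phi_e^\sigma$ and $\Phi_i^\tau$ give different outputs on some input, restrict the trees to $\sigma$ and $\tau$. If some $\sigma\in S$ lies on no path $X$ through $S$ with $\dom(\Phi_e^X)$ density-1, restrict $S$ to $\sigma$. If no path $Y$ through $T$ has $\dom(\Phi_i^Y)$ density-1, do nothing. In each of these cases the requirement is met vacuously.

Suppose that none of these cases holds. Let $\psi(x)$ be the first output $\Phi_i^\tau(x)$ that is found for any $\tau\in T$. Then $\psi$ is partial recursive and has density-1 domain. For each path $X$ through $S$, it agrees with $\Phi_e^X$ wherever both converge.

Given $k$, every node of $S$ has, for almost all $n$, an extension $\rho\in S$ with $|\dom(\Phi_e^\rho)\uh n|\geq(1-4^{-k})n$. So by alternately splitting and searching, we can build a recursive perfect subtree $S'$ of $S$ and a recursive increasing sequence $\langle n_k\rangle$ such that each of the $2^k$ nodes $\rho$ chosen at level $k$ of $S'$ satisfies this inequality for $n=n_k$. Let $D_k$ be the set of $x<n_k$ on which $\Phi_e^\rho$ converges for all of these $\rho$. Then $|D_k|\geq(1-2^{-k})n_k$. Thus $D=\bigcup_kD_k$ is r.e., has upper density 1, and is contained in $\dom(\Phi_e^X)$ for every path $X$ through $S'$.

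Replace $S$ by $S'$. The restriction of $\psi$ to $D$ is partial recursive, its domain has upper density 1, and $\Phi_e^A$ extends it. So the requirement is met.
\end{proof}

\section{Generic Reducibility}

We close with a consequence for the generic degrees. We write $\leq_G$ for uniform generic reducibility, as defined in \cite{JS} and \cite{I1}. For a real $X$, let $\mathcal{R}(X)=\{2^mk\mid m\in X,\ k\text{ odd}\}$. The map $\mathcal{R}$ embeds the Turing degrees in the generic degrees \cite{JS}, and $C\leq_G\mathcal{R}(A)$ holds if and only if $A$ generically computes $C$ \cite[Section 1]{I2}. A nonzero generic degree is \emph{quasi-minimal} if it bounds the image of no nonzero Turing degree.

\begin{prop}
The images of fewer than $\nonE$ nonzero Turing degrees always have a common quasi-minimal lower bound in the generic degrees. There are $\nonE$ nonzero Turing degrees whose images have infimum zero.
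\end{prop}

\begin{proof}
The second statement is Proposition \ref{exists}. For the first, we argue as in \cite[Section 3]{I1}. Add to the family a minimal pair $A,B$ for Turing reducibility, and take $C$ from Theorem \ref{main}. If $\mathcal{R}(D)\leq_GC$, then $\mathcal{R}(D)$ lies below both $\mathcal{R}(A)$ and $\mathcal{R}(B)$. So $A$ and $B$ both compute $D$, and $D$ is recursive.
\end{proof}

The restriction to images of Turing degrees is necessary, since Hirschfeldt \cite{H} has constructed a minimal pair in the generic degrees.

Martin's axiom implies that $\nonE=2^{\aleph_0}$ (see \cite[Section 4]{BS}), while $\nonE\leq\nonM=\aleph_1$ in the Cohen model. Thus the existence of a minimal family of size $\aleph_1$ is independent of ZFC together with the negation of the continuum hypothesis.

Finally, our sets $\Gamma^A$ are only r.e.\ in $A$, whereas the density-1 sets built in \cite{I1} are recursive in their oracles. We use this freedom whenever a trap is closed. So our results do not determine the least size of a minimal family for effective dense computability \cite{AHJ}, in which the domain of the description must be recursive in the oracle. We leave that question open.

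\end{document}
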